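# Evenly Spaced Sales: Optimal Pricing with Gain-Seeking Customers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterizes optimal prices in the standard model of gain-seeking reference effects. Demand is linear, the reference price is an exponential average of past prices, and a discount raises demand more than an equal surcharge lowers it. The form of the optimal policy was known only when customers remember one period and ignore surcharges. Under the usual restrictions on demand, we obtain it for every length of memory and every discount factor. The firm holds a sale when the reference price is above a threshold, and prices above the reference when it is below. After a transition, any two time windows of equal length contain the same number of sales, up to one. If the frequency of sales is rational, prices converge to a cycle. If it is irrational, sales form a Sturmian sequence and prices converge to no cycle. Every frequency strictly between zero and one is optimal for some parameters.

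## 1. Introduction

Shoppers judge a price against the prices that they remember (Mazumdar, Raj, and Sinha 2005). In some markets, total demand rises more after a discount from this reference price than it falls after an equal surcharge (Greenleaf 1995; Hu, Chen, and Hu 2016). Such demand is called gain-seeking. It gives a firm a reason to keep changing its price even when costs and tastes are constant.

How the firm should change its price has remained an open question. With loss-averse demand, optimal prices converge to a constant. With gain-seeking demand they do not, and alternation between a high and a low price is the natural guess (Kopalle, Rao, and Assunção 1996; Popescu and Wu 2007). Hu, Chen, and Hu (2016) show that the dynamics can be much more complicated. They solve one special case and report numerical examples suggesting that the general problem admits no simple characterization.

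This paper gives a characterization for arbitrary memory, discounting, and strength of gain seeking. Call a period a *sale* if the price is below the reference price, and a *hike* if it is above. We obtain three results.

First, a single threshold separates the reference prices at which sales and hikes are optimal. Second, sales are eventually spread as evenly as discrete time allows, at a frequency that does not depend on the initial reference price. Third, this frequency is continuous in the parameters and can be any number in $(0,1)$. High-low pricing corresponds to frequency $1/2$, and cyclic skimming to frequencies $(n-1)/n$. At irrational frequencies, no optimal path approaches a cycle.

We start by setting out the model (Section 3). The problem is not concave, and the value function has kinks, so first-order conditions do not identify the solution. We therefore compare two ways of filling two consecutive periods: a sale followed by a hike, and a hike followed by a sale (Section 4). The main step shows that when both orders are optimal, the first leaves the higher reference price. This makes the optimal policy an order-preserving map of a circle, from which the calendar of sales follows (Section 5).

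## 2. Related Literature

The closest work is Hu, Chen, and Hu (2016), whose model we use. They show that even the myopic policy is a discontinuous map with rich dynamics. For the forward-looking firm, they prove that cyclic skimming is optimal when the reference price is last period's price and demand does not respond to losses. They also give conditions for high-low pricing. We remove both restrictions. Chen, Hu, and Hu (2017) give algorithms for finite-horizon versions, and Lu et al. (2019) study period-adding bifurcations in pricing dynamics.

Later structural results change the way that reference prices form. Agrawal and Tang (2024) use the unweighted average of all past prices and obtain markdown policies. Baek, Ma, and Mitrofanov (2025) use the best offer in a recent window and characterize optimal cycles. Their review describes the earlier gain-seeking models as difficult and as showing little structure.

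Evenly spaced sequences are also optimal in queueing (Hajek 1985), in the Frenkel–Kontorova model (Aubry and Le Daeron 1983), and in sensor scheduling (Dance and Silander 2019). Dance and Silander also connect threshold policies to such sequences, but their two transition maps are given. Here the firm chooses the size of each sale and hike, so both maps depend on the unknown value function. The passage from an order-preserving circle map to a rotation number is classical (Keener 1980; Rhodes and Thompson 1986). Our contribution is to prove that the optimal pricing policy is such a map.

## 3. Monopoly Model

### 3.1. Assumptions

**Customers.** In each period $t=0,1,\dots$, a monopoly sets a price $p_t\in[0,U]$. The reference price starts at $r_0\in[0,U]$ and follows
$$
r_{t+1}=\alpha r_t+\beta p_t,\qquad \beta=1-\alpha,
$$
where $\alpha\in[0,1)$ measures memory. Demand is
$$
b-ap+\eta_+\max\{r-p,0\}-\eta_-\max\{p-r,0\},
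$$
with $a,b>0$ and $0\le\eta_-<\eta_+$. We write
$$
\Delta=\eta_+-\eta_-,\qquad c_\pm=a+\eta_\pm .
$$

**Firm.** Marginal cost is zero. Profit is $\Pi=\max\{\Pi_+,\Pi_-\}$, where
$$
\Pi_\pm(r,p)=bp-c_\pm p^2+\eta_\pm rp .
$$
The firm maximizes $\sum_t\delta^t\Pi(r_t,p_t)$, with $\delta\in(0,1)$. The maximum is $V(r_0)$. We set $\varphi=1-\delta\alpha$, so that $\varphi\ge\beta$.

**Parameter Restrictions.** Throughout, we assume
$$
c_-U\le b,\qquad \eta_-\le a,\qquad b<(2a+\Delta)U. \tag{1}
$$
These conditions follow from the two usual assumptions for this demand function (see, for instance, Agrawal and Tang 2024). The first is that demand is never negative, which is $c_-U\le b$. The second is that the static monopoly price is feasible, which is $b\le 2aU$. Condition (1) also allows some price ceilings below the static monopoly price.

### 3.2. Marginal Values and Pricing

By compactness and the maximum theorem, optimal paths exist, and their set has a closed graph in the initial reference price and the parameters.

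**Definition 1.** Period $t$ is a *sale* if $p_t<r_t$ and a *hike* if $p_t>r_t$. The *calendar* of a path is its sequence of sales and hikes.

Along a path, let $(\eta_t,c_t)$ equal $(\eta_+,c_+)$ in a sale and $(\eta_-,c_-)$ otherwise. Define
$$
\lambda_t=\sum_{j\ge0}(\delta\alpha)^j\eta_{t+j}p_{t+j},\qquad \nu_t=b+\delta\beta\lambda_{t+1}\ge b .
$$
The *slope* $\lambda_t$ is the marginal value of the reference price. The number $\nu_t$ adds to the demand intercept the effect of today's price on later profits.

**Lemma 1.** *Every optimal path has the following properties.*

1. *For all $y\in[0,U]$, $V(y)\ge V(r_t)+\lambda_t(y-r_t)$. Hence, across all optimal paths, a strictly higher reference price has a weakly higher slope.*
2. *The price $p_t$ maximizes $\Pi(r_t,p)+(\nu_t-b)p$ on $[0,U]$, and*
$$
p_t=\min\left\{U,\frac{\nu_t+\eta_tr_t}{2c_t}\right\}. \tag{2}
$$
3. *The distance $|p_t-r_t|$ is at least a positive constant that depends only on the parameters. Hence runs of sales and runs of hikes have bounded length.*

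Appendix A contains the proof. The lemma says that the firm keeps switching between sales and hikes. We next determine when it switches.

## 4. The Order of Sales and Hikes

### 4.1. A Two-Period Problem

Fix $r\in[0,U]$ and $\nu\ge b$. Plan A uses the gain coefficient first, and plan B uses it second:
$$
\begin{aligned}
J^A(p,P)&=\Pi_+(r,p)+\delta\Pi_-(\alpha r+\beta p,P)+\delta(\nu-b)(\alpha p+P),\\
J^B(Q,q)&=\Pi_-(r,Q)+\delta\Pi_+(\alpha r+\beta Q,q)+\delta(\nu-b)(\alpha Q+q).
\end{aligned}
$$
Each function has a unique maximizer on $[0,U]^2$ (Appendix B.1). From now on, $(p,P)$ and $(Q,q)$ denote the maximizers, and $H^A(r,\nu)$ and $H^B(r,\nu)$ the maxima. Define
$$
E=H^A-H^B,\qquad G=(\alpha p+P)-(\alpha Q+q).
$$
Thus $E$ is the advantage of plan A, and $\beta G$ is the difference between the final reference prices. The envelope theorem gives
$$
\frac{\partial E}{\partial\nu}=\delta G,\qquad
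\frac{\partial E}{\partial r}=K\equiv\eta_+p+\delta\alpha\eta_-P-\eta_-Q-\delta\alpha\eta_+q. \tag{3}
$$

To connect this problem with the original one, take an optimal path. Lemma 1 implies that for all $y\in[0,U]$,
$$
V(y)\ge\max\{H^A(y,\nu_1),H^B(y,\nu_1)\}+\delta^2\left[V(r_2)+\lambda_2(\alpha^2y-r_2)\right]. \tag{4}
$$
If the path begins with a sale and then a hike, equality holds at $y=r_0$. Its first two prices then maximize $J^A$, and $E(r_0,\nu_1)\ge0$. If it begins with a hike and then a sale, they maximize $J^B$, and $E(r_0,\nu_1)\le0$.

### 4.2. Comparison of the Two Orders

The first result says that a higher reference price breaks a tie in favor of holding the sale first.

**Lemma 2.** *If $p<r$ and $E=0$ at $(r,\nu)$, then $K>0$.*

The second result compares the final reference prices. Unlike the first, it uses optimality over the whole horizon.

**Lemma 3.** *Suppose that an optimal path begins with a sale and then a hike. If $P<U$ and $q<U$ at $(r_0,\nu_1)$, then $G(r_0,\nu_1)>0$.*

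The proofs are in Appendices B.2 and B.3. For Lemma 3 we consider three deviations: swapping the sale and the hike, deleting the hike, and inserting an extra sale. After the last two, later prices are scaled down at most in proportion to the reference price. If $G\le0$, the conditions that make these deviations unprofitable are inconsistent with (1) and Lemma 1.

**Proposition 1.** *Let one optimal path begin at $r^A$ with a sale and then a hike. Let another begin at $r^B$ with a hike and then a sale. Then $r^A\ge r^B$. If $r^A=r^B$, the first path has both a strictly higher $r_2$ and a strictly higher $\lambda_0$.*

Appendix B.4 derives the proposition from the two lemmas and treats the cases in which the ceiling $U$ binds.

## 5. The Optimal Calendar

### 5.1. Threshold Policy

Let $f(r)$ be the highest optimal value of next period's reference price when the current one is $r$.

**Proposition 2.** *There is a threshold $R\in(0,U)$ with the following properties.*

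1. *A hike is optimal at $r$ if and only if $r\le R$. A sale is optimal if and only if $r\ge R$.*
2. *The map $f$ is nondecreasing on $[0,R]$ and on $(R,U]$. With $\underline r=\lim_{r\downarrow R}f(r)$ and $\bar r=f(R)$,*
$$
f(\bar r)<f(\underline r). \tag{5}
$$
*Every orbit of $f$ enters $I=[\underline r,\bar r]$ and stays there.*
3. *If $\alpha>0$, every optimal path is an orbit of $f$ after its first sale.*

The proof is in Appendix C.1. Inequality (5) says that within $I$, a sale always leaves a lower reference price than a hike does, wherever the two start.

When $\alpha=0$, ties between optimal prices can recur forever, and the results below apply to the optimal policy $f$. When $\alpha>0$, they apply to every optimal path after finitely many periods.

### 5.2. Spacing of Sales

**Definition 2.** A calendar is *balanced* if the numbers of sales in any two windows of equal length differ by at most one. It is *Sturmian* if it is balanced and not eventually periodic (Morse and Hedlund 1940).

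For $r\in I$, let $N_n(r)$ count the sales in the first $n$ periods of the orbit of $r$.

**Proposition 3.** *There is a frequency $\omega\in(0,1)$ such that, for all $r,r'\in I$ and $n\ge1$,*
$$
|N_n(r)-N_n(r')|\le1,\qquad |N_n(r)-n\omega|\le1 .
$$
*In particular, every orbit in $I$ has a balanced calendar.*

1. *If $\omega=k/n$ in lowest terms, prices converge to a cycle of $n$ periods containing $k$ sales.*
2. *If $\omega$ is irrational, the calendar is Sturmian, and prices converge to no cycle.*

Appendix C.2 gives the proof. Balance has concrete consequences. In the long run, either two hikes never occur in a row or two sales never do. Complete runs of the same type differ in length by at most one. In addition, by (2) and the ordering of slopes, the price falls strictly during each run of sales.

### 5.3. Range of Frequencies

**Proposition 4.** *On the set of parameters that satisfy (1) and $\alpha>0$, the frequency $\omega$ is continuous. For each $\alpha\in(0,1)$:*

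1. *it takes every value in $(0,1)$;*
2. *for each fixed $\delta$, it takes every sufficiently small positive value;*
3. *among parameters with $b\le2aU$, it takes every value in $(0,1)$ sufficiently close to one.*

Appendix C.3 obtains frequencies near zero from a low ceiling, and frequencies near one from strong gain seeking and impatience. Choosing an irrational frequency gives the following result.

**Corollary 1.** *For every $\alpha\in(0,1)$ and $\delta\in(0,1)$, there are demand parameters and a ceiling for which no optimal path, from any initial reference price, converges to a cycle. For every $\alpha\in(0,1)$, this also happens for some $\delta$ and some parameters with $c_-U\le b\le2aU$.*

**Comparison with the Literature.** The patterns previously identified in this model have one hike per cycle, so their frequencies are $1/2,2/3,3/4,\dots$. With longer memory, all intermediate frequencies occur. At $\omega=3/5$, for example, the calendar repeats hike, sale, sale, hike, sale. The calendars can be long or aperiodic, in line with the numerical complexity reported by Hu, Chen, and Hu (2016), but they all obey the same spacing rule.

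## 6. Conclusion

With linear gain-seeking demand and exponentially smoothed reference prices, optimal pricing follows a threshold rule. The resulting sales are evenly spaced, and one number determines their long-run pattern. That number can be any frequency strictly between zero and one, so restricting the firm to eventually cyclic prices can exclude every optimal policy.

Two questions remain. We have not shown that the parameters with irrational frequency are rare, although results on other circle maps suggest this. Our comparison of the two orders also uses the linearity of demand, and we do not know which nonlinear demand functions preserve it.

## Appendix A. Derivations for the Monopoly Model

We prove Lemma 1. Here and below, symbols introduced inside a proof are local to it.

**Slopes.** Starting from $y$, charge $p_t,p_{t+1},\dots$, and bound each period's profit below by the quadratic used on the original path. After $j$ periods, the reference price has changed by $\alpha^j(y-r_t)$. Summing gives the inequality. Adding two such inequalities orders the slopes.

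**Prices.** Insert the inequality at $r_{t+1}$ into the Bellman equation. It shows that $p_t$ maximizes $\Pi(r_t,p)+(\nu_t-b)p$. Because $\Pi=\max\{\Pi_+,\Pi_-\}$, the price also maximizes this expression with $\Pi$ replaced by any $\Pi_\pm$ that equals $\Pi$ at $p_t$. This gives (2), and $p_t>0$.

**Absence of Steady States.** Suppose that $p_t=r_t$, so that $p_t$ maximizes both quadratics. If $r_t<U$, then $(2a+\eta_+)r_t=\nu_t=(2a+\eta_-)r_t$, which is impossible.

If $r_t=U$, charging $U$ forever is optimal. On that path, $\nu=b+\delta\beta\eta_-U/\varphi\le b+\eta_-U$. But $U$ maximizes the gain quadratic only if $\nu\ge(2a+\eta_+)U$, which contradicts (1).

The set of optimal pairs $(r,p)$ is compact, so $|p-r|$ is bounded away from zero. Since $r_t\in[0,U]$, runs have bounded length. ∎

## Appendix B. Derivations for the Two-Period Problem

### B.1. Basic Properties

Let
$$
w=\varphi b+\delta\alpha\nu\ge b,\qquad e_\pm=2\alpha c_\pm+\beta\eta_\pm .
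$$
With subscripts $0$ and $1$ for the two periods, both objectives have the form
$$
(w+\eta_0r)p_0+\delta(\nu+\alpha\eta_1r)p_1-\left(c_0p_0^2+\delta c_1p_1^2-\delta\beta\eta_1p_0p_1\right). \tag{B1}
$$
A standard substitution for quadratics with nonnegative cross terms applies: (B1) is strictly concave in $(p_0^2,p_1^2)$. The maximizer is therefore unique and continuous in $(r,\nu)$. Both prices are positive. All cross-partials among the prices, and between prices and $(r,\nu)$, are nonnegative. Hence the prices are nondecreasing in $(r,\nu)$ (Topkis 1978). In particular, $\partial H^A/\partial r$ and $\partial H^B/\partial r$ are nondecreasing in $\nu$.

**First-Order Conditions.** Write $x=\alpha r+\beta p$, $X=\alpha r+\beta Q$, $Y_0=Q-p$, and $Y_1=P-q$, so that $G=Y_1-\alpha Y_0$. Then
$$
\begin{aligned}
2c_+p&\le w+\eta_+r+\delta\beta\eta_-P,& 2c_-P&\le\nu+\eta_-x,\\
2c_-Q&\le w+\eta_-r+\delta\beta\eta_+q,& 2c_+q&\le\nu+\eta_+X .
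\end{aligned}\tag{B2}
$$
Each condition is an equality when the price on its left is below $U$. If $p<U$, subtraction gives
$$
2c_-Y_0+\delta\beta\eta_-Y_1\le\Delta(2p-r+\delta\beta q), \tag{B3}
$$
with equality if $Q<U$.

**Binding Ceiling.** Suppose that $P=U$, and put $u_p=U-p$ and $u_Q=U-Q$. Evaluate each objective at $(U,U)$ by expanding around its maximizer. The linear terms vanish by complementary slackness. Since $J^A(U,U)-J^B(U,U)=-\varphi\Delta U(U-r)$, we get
$$
E=c_+u_p^2-c_-u_Q^2-\delta c_+Y_1^2+\delta\beta\eta_+u_QY_1-\varphi\Delta U(U-r). \tag{B4}
$$

**Persistence of a Sale.** Suppose that $p<r$ at $(r,\nu)$. Then the same holds at every $(r',\nu')$ with $r'\ge r$ and $\nu'/r'\le\nu/r$.

Indeed, $(p,P)$ is the fixed point of the nondecreasing contraction defined by the first line of (B2) and the ceiling. With $k=r'/r$, the contraction for $(r',\nu')$ maps $(kp,kP)$ weakly below itself. Its fixed point therefore has $p'\le kp<r'$.

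### B.2. Proof of Lemma 2

**The Case $G\le0$.** We first show that $Y_0>0$. This is clear if $Q=U$. Otherwise (B3) is an equality. Its right side is positive because $2c_+p\ge b+\eta_+r\ge c_+r$. Since $Y_1\le\alpha Y_0$, we get $Y_0>0$.

Suppose that $P<U$. At a maximizer of (B1), twice the value is at least the linear part, with equality if the maximizer is interior. Hence $0=2E\le rK-wY_0+\delta\nu Y_1$. This gives $rK\ge\varphi bY_0-\delta\nu G>0$.

Suppose that $P=U$. Then $K=\varphi\Delta U-\eta_+u_p+\eta_-u_Q+\delta\alpha\eta_+Y_1$. Using $U-r<u_p$ and (B4) with $E=0$,
$$
u_pK>a\left(u_p^2-u_Q^2-\delta Y_1^2\right)+\eta_-u_Q(u_p-u_Q)+\delta\eta_+Y_1(\alpha u_p-Y_1).
$$
The right side is nonnegative because $u_p=u_Q+Y_0$ and $0\le Y_1\le\alpha Y_0$.

**The Case $G>0$.** Let $\psi=1-\delta\alpha^2$ and $S=r-\delta\alpha X=\psi r-\delta\alpha\beta Q$. We first show that $S>0$.

Put $\bar P=\max\{P,Q\}$ and $\bar q=\alpha p+\beta\bar P$. We claim that $J^A(p,\bar P)\ge J^B(\bar P,\bar q)$. If $\bar P=P$, this follows from $E=0$. If $\bar P=Q>P$, then $\bar q-q=G+Q-P>Q-P$, so both $P$ and $q$ are interior. The claim then follows from
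$$
J^A(p,\bar P)=H^A-\delta c_-(Q-P)^2,\qquad J^B(\bar P,\bar q)=H^B-\delta c_+(\bar q-q)^2 .
$$

Let $d=r-p>0$, $Y=\bar P-p$, and $T=\varphi p-\delta\alpha\beta Y=\psi p-\delta\alpha\beta\bar P$. Expansion gives
$$
J^A(p,\bar P)-J^B(\bar P,\bar q)=(\eta_+d+aY)T-\varphi Y(b-c_-\bar P)-\eta_-\bar P(\delta\beta Y+\varphi d).
$$
If $Y>0$, the claim and (1) imply $T\ge0$. If $Y\le0$, then $T>0$ by definition. In either case, $S>T\ge0$.

Now let $M=p-\delta\alpha q$ and $C=2c_++\delta\alpha\beta\eta_-$. From $Y_1\ge\alpha Y_0$, (B2), and (B3),
$$
\begin{aligned}
K&=\Delta M-\eta_-(Y_0-\delta\alpha Y_1)\ge\Delta M-\eta_-\psi Y_0,\\
CY_0&\le\Delta(2Q-r+\delta\beta q),\\
CM&\ge\varphi b+\eta_+S+\delta\beta\eta_-(P+\alpha M)\ge\varphi b+\eta_+S+\delta\beta\eta_-(\psi q+\alpha Q).
\end{aligned}
$$
Combining the three lines,
$$
\frac{CK}{\Delta}\ge(\eta_++\eta_-)S+\varphi(b-2\eta_-Q)>0,
$$
because $2\eta_-U\le c_-U\le b$. ∎

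### B.3. Proof of Lemma 3

Write $r=r_0$, $x=r_1$, $s=r_2$, and $\nu=\nu_1$. The first two prices are $p<r$ and $P\in(x,U)$. In this proof, $(Q^*,q^*)$ denotes the maximizer of $J^B$, and $Q,q,X$ describe another plan. We suppose that $G\le0$ and derive a contradiction.

**A Plan with the Same Endpoint.** The first-order condition for $P$ reads $e_-x=2c_-s-\beta\nu$. Define $X,Q,q$ by
$$
e_+X=2c_+s-\beta\nu,\qquad X=\alpha r+\beta Q,\qquad s=\alpha X+\beta q .
$$
Then $2c_+q=\nu+\eta_+X$. With $Y=Q-p$, we have
$$
e_+Y=\Delta(2P-x)>0,\qquad e_-Y=\Delta(2q-X),\qquad P-q=\alpha Y .
$$
In particular, $q\ge X/2$. Set
$$
\nu_x=w+\delta\beta\eta_-P=\nu_0=2c_+p-\eta_+r,\qquad \nu_X=w+\delta\beta\eta_+q .
$$

Since $q^*$ is interior, the intermediate and final reference prices of $(Q^*,q^*)$ satisfy the equation that defines $X$. Thus $G\le0$ gives $Q\le Q^*\le U$.

Consider the derivative of $J^B$ in its first price, with the second price given by its interior first-order condition. This derivative is affine in the first price, positive at $0$, and nonnegative at $Q^*$. It is therefore nonnegative at $Q$:
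$$
0\le\nu_X+\eta_-r-2c_-Q=\Delta(2p-r+\delta\beta q)-(2c_-+\delta\alpha\beta\eta_-)Y. \tag{B5}
$$

If $q\ge X$, then $2p-r<q$ and $\Delta q\le e_-Y$. The right side of (B5) would be less than
$$
\left[(1+\delta\beta)e_--2c_--\delta\alpha\beta\eta_-\right]Y=\beta\left[(\varphi+\delta\beta)\eta_--2\varphi c_-\right]Y<0 .
$$
Hence $q<X$, and $(Q,q)$ is feasible.

**Ratios.** Define
$$
\theta=\frac xs,\quad \zeta=\frac sX,\quad \bar\theta=1-\theta,\quad \bar\zeta=1-\zeta,\quad \sigma=\frac{2q}{X}-1,\quad \chi=\frac{\delta\beta}{\varphi},\quad \varrho=\frac{rs}{xX}.
$$
Then $\theta,\chi\in(0,1)$, $\sigma\in[0,1)$, and $2\bar\zeta=\beta(1-\sigma)$. Also let
$$
n=\nu_x-\theta\nu,\qquad N=\nu_X-\nu/\zeta,\qquad k_\pm=2c_\pm-\beta\nu/s,
$$
so that $k_+=e_+/\zeta$ and $k_-=\theta e_-$. The two expressions for $\nu_x$, together with (B5), give
$$
\beta n=k_+x(1-\varrho),\qquad \beta N\ge k_-X(1-\varrho),\qquad n\ge\varphi b-(\varphi-\bar\theta)\nu. \tag{B6}
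$$

**Scaling the Continuation.** Take the optimal continuation from $s$, with slope $\lambda=\lambda_2$. Let $\lambda^U\in[0,\eta_-U/\varphi]$ be the part of $\lambda$ contributed by periods with price $U$.

Keep those prices and all the coefficients $\eta_t$. Multiply the other prices by $u\in[0,1]$, and start from $y$. The resulting sum of quadratics is at most $V(y)$ and has the form
$$
W(y,u)=W_0+\lambda^Uy+u\left[W_1+(\lambda-\lambda^U)y\right]-W_2u^2 .
$$
Here $W_0\ge0$ because $b\ge c_-U$. Moreover, $W(s,1)=V(s)$, and $\partial_uW(s,1)=0$ by (2). It follows that $W_2\le V(s)-\lambda^Us$.

For $z,\varepsilon\in[0,1]$, take $y=zs$ and $u=1-\varepsilon(1-z)$. Then
$$
V(zs)\ge V(s)-\lambda s(1-z)+(1-z)^2\left[\varepsilon(\lambda-\lambda^U)s-\varepsilon^2\left(V(s)-\lambda^Us\right)\right].
$$
Define $\Phi(y)=by+\delta\beta V(y)$ and $\Psi=2\Phi(s)/s-\nu$. Since $2\delta\beta\lambda^U\le\chi b$, the inequality implies
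$$
\frac{2\Phi(zs)}s\ge\Psi+\nu z^2-\kappa(1-z)^2, \tag{B7}
$$
where
$$
\kappa=b+(1-\varepsilon)^2(\nu-b)+\varepsilon^2(\Psi-b)+\varepsilon(1-\varepsilon)\chi b .
$$

**Deleting the Hike and Inserting a Sale.** Let $h_\pm(y,\pi)=-c_\pm\pi^2+\eta_\pm y\pi$. For any feasible price $\pi$, the Bellman equation gives
$$
\Phi(y)\ge\varphi by+\delta\beta h_\pm(y,\pi)+\delta\Phi(\alpha y+\beta\pi). \tag{B8}
$$
Equality holds along the optimal path, with the sign of the period. The first-order conditions for $P$ and $q$ yield
$$
2\delta\beta h_-(x,P)=x(\nu_x-\varphi b)-\delta\nu s,\qquad
2\delta\beta h_+(X,q)=X(\nu_X-\varphi b)-\delta\nu s. \tag{B9}
$$
Consequently,
$$
2\Phi(x)=x(\nu_x+\varphi b)+\delta\Psi s,\qquad 2\Phi(X)\ge X(\nu_X+\varphi b)+\delta\Psi s. \tag{B10}
$$
Comparing the equality with (B7) at $z=\theta$ gives
$$
(1-\delta)\Psi-\kappa\bar\theta^2\le\theta\varphi b+\theta n. \tag{B11}
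$$
Next apply (B8) with the plus sign at $(s,\zeta q)$. Using $h_+(s,\zeta q)=\zeta^2h_+(X,q)$ and (B7) at $z=\zeta$ gives
$$
(1-\delta)\Psi+\delta\kappa\bar\zeta^2\ge(1+\bar\zeta)\varphi b+\zeta N. \tag{B12}
$$

**The Case $\varrho\ge1$.** Here $n\le0$. Since $k_-/k_+\le\theta$, (B6) gives $\zeta N\ge(k_-/k_+)n/\theta\ge n$. Take $\varepsilon=0$, so that $\kappa=\nu$, and subtract (B11) from (B12):
$$
\nu(\bar\theta^2+\delta\bar\zeta^2)\ge\varphi b(\bar\theta+\bar\zeta)+\bar\theta n .
$$
The last part of (B6) then gives $\delta\nu\bar\zeta^2\ge\varphi b\bar\zeta+\varphi\bar\theta(2b-\nu)$. This is impossible, because $\nu=2c_-P-\eta_-x\le2b$, $0<2\bar\zeta\le\varphi$, and $\delta<1$.

For the rest of the proof, $\varrho<1$. Then $n>0$ and $N\ge0$. Also $r<\theta X$, so $\beta Q\ge X(1-\alpha\theta)=\beta P/\zeta$. With $v=\eta_-x/(2c_-P)\in[0,1/4]$, we obtain
$$
\nu=2c_-P(1-v)\le2\zeta(1-v)b. \tag{B13}
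$$

**Swapping the Sale and the Hike.** Define
$$
T_\pm(z)=2\beta h_\pm\!\left(1,\frac{z-\alpha}\beta\right)+\frac\nu s z^2 .
$$
These quadratics have derivatives $2(e_\pm-k_\pm z)/\beta$, which vanish at $\zeta$ and $1/\theta$, respectively. By (B9),
$$
\delta T_+(\zeta)=\frac{\nu_X-\varphi b}X,\qquad \delta T_-(1/\theta)=\frac{\nu_x-\varphi b}x .
$$
At $r$, the price $p$ is optimal and $Q$ is feasible. Hence (B8) and (B10) imply
$$
r^2T_+(x/r)+x(n+\varphi b)\ge r^2T_-(X/r)+X(N+\varphi b).
$$
By (B6),
$$
r^2T_+(x/r)=r^2T_+(\zeta)-nx(1-\varrho),\qquad
r^2T_-(X/r)\ge r^2T_-(1/\theta)-NX(1-\varrho).
$$
Substitute these expressions and multiply by $\delta\theta x/r^2$:
$$
\left(1-\frac{\delta\zeta^2}{\varrho}\right)\theta n\le\left(\theta^2-\frac\delta\varrho\right)\zeta N+\varphi b(1-\theta\zeta)\left(\theta-\frac{\delta\zeta}{\varrho^2}\right).
$$
The factor on the left is positive because $\zeta/\varrho=x/r<1$. Replacing $\varrho^2$ by $\varrho$ enlarges the right side. Both $(\theta^2-\delta t)/(1-\delta\zeta^2t)$ and $(\theta-\delta\zeta t)/(1-\delta\zeta^2t)$ decrease on $1\le t\le1/\varrho$. With $\Lambda=1-\delta\zeta^2$, we conclude that
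$$
\Lambda\theta n\le(\theta^2-\delta)\zeta N+\varphi b(1-\theta\zeta)(\theta-\delta\zeta). \tag{B14}
$$

**Combining the Three Deviations.** Let $\ell=\Lambda/\varphi$, $Z=\ell\Psi/b-\zeta$, and $m=\ell\zeta N/b\ge0$. Then $\ell\kappa/b-\zeta=\varepsilon^2Z+\gamma$, where
$$
\gamma=(1-\varepsilon^2)(\ell-\zeta)+(1-\varepsilon)^2\ell(\nu/b-1)+\varepsilon(1-\varepsilon)\chi\ell .
$$
Put $A_1=1-\delta-\varepsilon^2\bar\theta^2$ and $A_2=1-\delta+\delta\varepsilon^2\bar\zeta^2$. Inequalities (B11), (B12), and (B14) give
$$
A_1Z\le2\theta\bar\zeta+\bar\theta^2\gamma+\frac{\theta^2-\delta}\Lambda m,\qquad
A_2Z\ge2\bar\zeta-\delta\bar\zeta^2\gamma+m .
$$
Suppose that $A_1\ge0$. Since $A_2\le\Lambda$ and $A_1\ge\theta^2-\delta$, we have $A_2(\theta^2-\delta)/\Lambda\le A_1$. We can therefore eliminate $Z$ and drop $m$:
$$
2\bar\zeta(A_1-\theta A_2)\le(1-\delta)\gamma(\bar\theta^2+\delta\bar\zeta^2).
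$$
Also $A_1-\theta A_2\ge(1-\delta)\bar\theta-\varepsilon^2(\bar\theta^2+\delta\bar\zeta^2)$. Thus, for every $\varepsilon\in[0,1]$ with $\varepsilon^2\bar\theta^2\le1-\delta$,
$$
2\bar\theta\bar\zeta\le\Gamma(\varepsilon)(\bar\theta^2+\delta\bar\zeta^2),\qquad
\Gamma(\varepsilon)\equiv\gamma+\frac{2\varepsilon^2\bar\zeta}{1-\delta}. \tag{B15}
$$
We have $\Gamma(1)=2\bar\zeta/(1-\delta)$ and $\Gamma(0)=\ell\nu/b-\zeta$. Since $\zeta^2\ge1-2\bar\zeta=\alpha+\beta\sigma$, we also have $\ell\le1-\chi\sigma$. We now contradict (B15) in three cases.

**Case 1: $\bar\zeta\le\bar\theta$ and $\theta^2\ge\delta$.** The value $\varepsilon=1$ is allowed. It gives $1-\delta\le(1+\delta)\bar\theta$. Hence $\theta\le2\delta/(1+\delta)<\sqrt\delta$, a contradiction.

**Case 2: $\bar\zeta\le\bar\theta$ and $\theta^2<\delta$.** Drop the term in $N$ from (B14) and use the last part of (B6):
$$
\Lambda\theta(\varphi-\bar\theta)\nu\ge\varphi b\zeta\left[(\theta-\delta\zeta)^2+\delta\Lambda\right].
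$$
With (B13), this gives
$$
2\theta(\varphi-\bar\theta)\ge\delta\varphi. \tag{B16}
$$
Thus $\bar\theta<\varphi$, and $\varepsilon=1-\chi=(1-\delta)/\varphi$ is allowed.

Put $y=2\bar\zeta/\varphi\in(0,1]$, so that $\delta y=\chi(1-\sigma)$ and $\ell=\varepsilon+\delta y(1+\zeta)/2$. Substitution gives the identity
$$
\varepsilon y+\chi(1+\varepsilon)(\ell-\zeta)+\chi^2\ell=y-\chi^2\zeta\sigma .
$$
Since $\nu/b-1\le1-2\bar\zeta$, it follows that
$$
\Gamma(\varepsilon)\le y+\chi^2\left[\ell(\varepsilon-2\bar\zeta)-\zeta\sigma\right].
$$
The bracket is at most $(1-\sigma)(1-y)$. This is clear if $\varepsilon\le2\bar\zeta$. Otherwise use $\ell\le1$, $\varepsilon-2\bar\zeta\le\zeta$, and $\varepsilon-2\bar\zeta\le1-y$. The last inequality holds because $y=\delta y+2\varepsilon\bar\zeta\le\chi+2\bar\zeta$.

Hence $\Gamma(\varepsilon)\le y[1+\delta(1-y)]$, and (B15) implies
$$
\varphi\bar\theta\le[1+\delta(1-y)](\bar\theta^2+\delta\bar\zeta^2). \tag{B17}
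$$

If $\bar\theta\le\varphi/2$, set $u=2\bar\theta/\varphi\in[y,1]$. Then (B17) implies $(2-y)(u^2+y^2)-2u>0$. But this convex function of $u$ equals $-2y(1-y)^2$ at $u=y$ and $-y(1-y)^2$ at $u=1$, a contradiction.

If $\bar\theta>\varphi/2$, then $\bar\zeta<y\bar\theta$, and (B17) implies
$$
\varphi-\bar\theta\le\delta\bar\theta\left[1-y+(2-y)y^2\right]=\delta\bar\theta\left[1-y(1-y)^2\right]\le\delta\bar\theta .
$$
Together with (B16), this gives $\varphi\le2\theta\bar\theta$. But (B16) and $\delta>\theta^2$ also give $\bar\theta<\varphi(1-\theta/2)$. Hence $1<\theta(2-\theta)$, a contradiction.

**Case 3: $j\equiv\bar\zeta/\bar\theta>1$.** We first bound $j$. At reference price $x$, the quadratics $\Pi_\pm(x,\pi)+(\nu-b)\pi$ peak at $x/2+(\nu-ax)/(2c_\pm)$. Both peaks are feasible because $\nu-ax=c_-(2P-x)>0$. By Lemma 1, the peak of the loss quadratic is at least as high. This means that $(\nu-ax)^2\ge c_+c_-x^2$, or
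$$
\Delta x^2\le4c_-P(P-x).
$$
The ordering of slopes gives $\nu_x\le\nu$, and $N\ge0$ gives $\nu_X\ge\nu/\zeta$. Therefore
$$
\nu\bar\zeta/\zeta\le\nu_X-\nu_x\le\delta\beta\Delta q .
$$
Insert $\nu=2c_-P(1-v)$, $\beta(P-x)=\bar\theta s$, and $q=X(1+\sigma)/2$. The two inequalities yield $\theta^2j\le\delta(1+\sigma)/(1-v)$. Since $\theta^2j\ge j-2\bar\zeta$, $v\le1/4$, and $2\bar\zeta\le1-\sigma$,
$$
j\le\delta+\tfrac43\delta(\sigma+v)+2\bar\zeta\le\tfrac83. \tag{B18}
$$

If $1-\delta\ge2\beta$, the value $\varepsilon=1$ is allowed because $\bar\theta<\beta/2$. It gives $1-\delta\le\bar\theta+\delta j\bar\zeta\le11\beta/6$, a contradiction.

If $1-\delta<2\beta$, then $\chi>\delta/3$. By (B13),
$$
\Gamma(0)\le\zeta\left[2(1-\chi\sigma)(1-v)-1\right]\le\zeta(1-2v-\delta\sigma/2).
$$
As $\zeta\ge1/2$, this implies $1-\Gamma(0)\ge\bar\zeta/2+v+\delta\sigma/2$. On the other hand, (B15) gives
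$$
\Gamma(0)>\frac{2j}{1+j^2}\ge1-\frac{j-1}4 .
$$
By (B18), $1-\Gamma(0)<\bar\zeta/2+\delta(\sigma+v)/3$. The two bounds are incompatible. ∎

### B.4. Proof of Proposition 1

Suppose that $r^A\le r^B$. Let $\nu^A$ and $\nu^B$ be the values of $\nu_1$ on the two paths, and set $z^A=(r^A,\nu^A)$ and $z^B=(r^B,\nu^B)$. We know that $E(z^A)\ge0\ge E(z^B)$.

**The Case $\nu^A\le\nu^B$.** We show that $z^A=z^B$ and $G(z^A)>0$. By monotonicity, $q<U$ at every point $z\le z^B$.

*Step 1: $G>0$ at every $z\le z^B$ with $P=U$.* Suppose not, and move from $z$ to $z^B$, with increments $d_r,d_\nu\ge0$. The price $P$ stays at $U$, and $Q$ does not fall. By (B2), $p$ rises by at most $(\delta\alpha d_\nu+\eta_+d_r)/(2c_+)$, while $q$ rises by at least $(d_\nu+\alpha\eta_+d_r)/(2c_+)$. Hence $G(z^B)\le0$, so that $0<Y_1\le\alpha Y_0$ at $z^B$.

By Lemma 1, the sale price $q$ on the second path does at least as well as $U$. This gives $c_+Y_1^2\ge\Delta U(U-X)\ge\alpha\Delta U(U-r^B)$. Then (B4) implies
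$$
\alpha^2E(z^B)\ge c_+Y_1^2(1-\delta\alpha^2-\alpha\varphi)=\beta c_+Y_1^2>0,
$$
a contradiction.

Step 1 and Lemma 3 together give $G(z^A)>0$.

*Step 2: a route from $z^A$ to $z^B$.* Move outward along the ray from the origin through $z^A$ until $r=r^B$ or $\nu=\nu^B$. Then raise the other coordinate to reach $z^B$. We claim that $G>0$ on the ray and on any final segment along which $\nu$ rises.

Otherwise there is a first zero of $G$. At that point $\nu>b$ and, by Step 1, $P<U$. From (B2) and $Y_1=\alpha Y_0$,
$$
e_+Y_0=\Delta(2P-x)=\Delta(\nu-ax)/c_->0,
$$
so $p<U$ as well. Just before the zero, $p,P,q$ are interior, and $Q$ is either always interior or always equal to $U$. On that stretch, $G=G_rr+G_\nu\nu+G_0$ for constants $G_r,G_\nu,G_0$.

An interior maximizer of (B1) satisfies
$$
\alpha p_0+p_1=\frac{e_1(w+\eta_0r)+(2c_0+\delta\alpha\beta\eta_1)(\nu+\alpha\eta_1r)}{D},\qquad D=4c_+c_--\delta\beta^2\eta_1^2 .
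$$
Here $D>0$ because the maximizer is unique. The coefficient of $r$ in the numerator is
$$
2\alpha(c_+\eta_-+c_-\eta_+)+\beta\eta_+\eta_-+\delta\alpha^2\beta\eta_1^2 .
$$

If $Q$ is interior, then $0<D^B<D^A$. Hence $G_r\le0$ and $G_0=\varphi b(e_-/D^A-e_+/D^B)<0$. At a zero of $G$, this forces $G_\nu>0$.

If $Q=U$, then $\alpha Q+q=(e_+U+\nu+\alpha\eta_+r)/(2c_+)$. Hence $G_\nu\ge1/(2c_-)-1/(2c_+)>0$. Also
$$
G_0=\frac{\varphi be_-}{D^A}-\frac{e_+U}{2c_+}<0,
$$
because $U>p\ge2c_-\varphi b/D^A$ and $e_+/c_+>e_-/c_-$.

In both situations, $G$ is strictly increasing as the route reaches the zero. Its derivative is a positive multiple of $-G_0$ on the ray, and is $G_\nu$ on the final segment. This is impossible at a first zero.

*Step 3: the sign of $E$.* By the persistence property in Appendix B.1, $p<r$ on the ray and on any final segment along which $r$ rises. By (3), Lemma 2, and Step 2, $E$ has a positive derivative along the route wherever it vanishes. If the route had positive length, $E(z^A)\ge0$ would imply $E(z^B)>0$. Hence $z^A=z^B$.

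**The Case $\nu^A>\nu^B$.** By persistence, $p<r$ on $[r^A,r^B]\times[\nu^B,\nu^A]$. Lemma 2 gives $E(r^B,\nu^A)\ge0$, so $E(r^B,\nu^*)=0$ for some $\nu^*\in[\nu^B,\nu^A]$. If $r^A<r^B$, Lemma 2 also gives $E(r^A,\nu^*)<0$.

However, apply (4) for each path at the other path's starting point. Since $\lambda_2^A>\lambda_2^B$,
$$
H^A(r^B,\nu^A)-H^A(r^A,\nu^A)\le H^B(r^B,\nu^B)-H^B(r^A,\nu^B).
$$
Both differences are nondecreasing in $\nu$, so the inequality still holds with $\nu^*$ on both sides. It then reads $E(r^B,\nu^*)\le E(r^A,\nu^*)$, a contradiction. Hence $r^A=r^B$.

**Strict Inequalities.** We have shown that $r^A=r^B$ and $\nu^A\ge\nu^B$. If $\nu^A=\nu^B$, then $G>0$ gives $r_2^A>r_2^B$.

If $\nu^A>\nu^B$, the ordering of slopes gives $r_2^A\ge r_2^B$. Were these equal, the second path could use either continuation from period 2. Condition (2) for its sale would then give $\nu^A=\nu^B$, a contradiction.

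Finally, choose $\nu^*\in[\nu^B,\nu^A]$ with $E(r^A,\nu^*)=0$. By monotonicity in $\nu$ and Lemma 2,
$$
\lambda_0^A-\lambda_0^B=\partial_rH^A(z^A)-\partial_rH^B(z^B)+\delta^2\alpha^2(\lambda_2^A-\lambda_2^B)\ge K(r^A,\nu^*)>0 .\qquad∎
$$

## Appendix C. Derivations for the Optimal Calendar

### C.1. Proof of Proposition 2

**Threshold.** The set of reference prices at which a sale is optimal is closed, and so is the corresponding set for hikes. By Lemma 1, the two sets cover $[0,U]$. The first excludes $0$, and the second excludes $U$.

Suppose that a sale is optimal at $r$ and a hike at $r'>r$. Follow each path until it first switches type. This produces a sale followed by a hike at some $r^A\le r$, and a hike followed by a sale at some $r^B\ge r'$. Proposition 1 rules this out. The two sets are therefore $[R,U]$ and $[0,R]$ for some $R\in(0,U)$.

**Monotonicity.** The function $\Pi_\pm(r,(s-\alpha r)/\beta)$ has cross-partial $e_\pm/\beta^2\ge0$ in $(r,s)$. Suppose that $r<r'$ lie in the same one of the intervals $[0,R]$ and $(R,U]$, and that $f(r)>f(r')$. Exchanging the two successors is feasible and does not lower the sum of payoffs. Then $f(r)$ is optimal at $r'$, contrary to the definition of $f(r')$.

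**Invariant Interval.** By the closed-graph property, $\underline r$ results from an optimal sale at $R$. Thus $\underline r<R<\bar r$. Applying Proposition 1 to the paths $R,\underline r,f(\underline r),\dots$ and $R,\bar r,f(\bar r),\dots$ gives (5).

On $[0,R]$ we have $r<f(r)\le\bar r$, and on $(R,U]$ we have $\underline r\le f(r)<r$. Hence $I$ is invariant. Every orbit is in $I$ once it has passed from one of these two intervals to the other.

**Uniqueness after a Sale.** Let $\alpha>0$. Call $r$ *regular* if all optimal paths from $r$ have the same $\lambda_0$. By (2), the reference price that follows an optimal sale is regular.

Take two optimal paths from a regular $r$. If their first periods had different types, then $r=R$, and Proposition 1 would give them different slopes. So they have the same first coefficient $\eta$.

Suppose that their first prices satisfy $p<p'$. Then $\lambda_1\le\lambda_1'$, and the equality $\eta p+\delta\alpha\lambda_1=\eta p'+\delta\alpha\lambda_1'$ forces $\lambda_1=\lambda_1'$. But then (2) gives $p=p'$. The optimal price at $r$ is therefore unique. So is $\lambda_1=(\lambda_0-\eta p)/(\delta\alpha)$, which makes $f(r)$ regular. Induction completes the proof. ∎

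### C.2. Proof of Proposition 3

This is the classical rotation-number argument, applied to $f$.

**Balance.** Order $\mathbb Z\times I$ lexicographically, and define
$$
F(k,r)=\left(k+\mathbf 1\{r>R\},\,f(r)\right).
$$
This map preserves the order. For points with equal first coordinates, this follows from the monotonicity of the two branches. For points $(k,r)$ and $(k',r')$ with $k<k'$, the images share a first coordinate only if $k'=k+1$ and $r>R\ge r'$. In that case, (5) gives $f(r)\le f(\bar r)<f(\underline r)\le f(r')$.

For $r\le r'$ in $I$, we have $(0,r)\le(0,r')\le(1,r)$. Applying $F^n$ gives $N_n(r)\le N_n(r')\le N_n(r)+1$.

**Frequency.** Let $m_n$ and $M_n\le m_n+1$ be the smallest and largest values of $N_n$. Cutting a window of length $kn$ into blocks gives $km_n\le nM_k$ for all $k,n$. Hence there is a unique $\omega$ with $m_n\le n\omega\le M_n$ for all $n$. Since runs have bounded length, $0<\omega<1$.

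**Rational Frequency.** Let $\omega=k/n$ in lowest terms. Follow $F^n$ by subtracting $k$ from the first coordinate. This map preserves a total order, so its orbit from $(0,r_0)$ is monotone. The first coordinate $N_{jn}(r_0)-jk$ is bounded and hence eventually constant. Thus $r_{jn}$ is eventually monotone in $j$, and it converges.

The same holds starting from $r_1,\dots,r_{n-1}$. Prices therefore converge to a sequence of period $n$. Because $|p_t-r_t|$ is bounded away from zero, the calendar eventually has period $n$, with $k$ sales per cycle. No shorter period is possible since $k$ and $n$ are coprime.

**Irrational Frequency.** If prices converged to a cycle, reference prices would too. The calendar would then be eventually periodic. An eventually periodic calendar has a rational frequency. ∎

### C.3. Proof of Proposition 4

**Continuity.** Take a sequence of parameters converging to a point that satisfies (1) and $\alpha>0$. For each term, take the orbit starting at its threshold, with frequency $\omega_i$. Any subsequence has a further subsequence along which the paths converge, period by period, to an optimal path of the limit model.

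That path never has $p_t=r_t$, so the calendars converge as well. From some date $T$, the limit path is an orbit in $I$. For fixed $n$ and large $i$, the number of sales in $[T,T+n)$ is within one of both $n\omega_i$ and $n\omega$. Hence $|\omega_i-\omega|\le2/n$, which proves continuity.

For the remaining claims, fix $\alpha\in(0,1)$, $a=b=1$, and $\eta_-=0$. Condition (1) becomes $U_0<U\le1$, where $U_0=1/(2+\eta_+)$.

**Frequencies near Zero.** Fix $\eta_+$ and $\delta$. By (2), every sale has $p_t>U_0$ and $\nu_t<(2+\eta_+)U$. If sales occur at $t$ and $t+n$, then
$$
\delta\beta(\delta\alpha)^{n-1}\eta_+U_0\le\nu_t-1<(2+\eta_+)(U-U_0).
$$
As $U\downarrow U_0$, the smallest possible distance between sales grows without bound. Hence $\omega\to0$.

**Frequencies near One.** Let $U=1$, $\eta_+>1$, and $\delta=1/\eta_+$. Then $b\le2aU$ and $\nu_t\le2$. In part 2 of Lemma 1, a hike at $R$ yields at most $\nu_t^2/4\le1$. The price $R/2$ yields at least $\eta_+R^2/4$. Since a hike is optimal at $R$, we get $R\le2/\sqrt{\eta_+}$.

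By (2), every hike has a price of at least $1/2$ and so leaves a reference price of at least $\beta/2$. After $n$ further periods, the reference price is at least $\alpha^n\beta/2$. As $\eta_+\to\infty$, the run of sales after each hike therefore becomes arbitrarily long. Hence $\omega\to1$.

**Intermediate Values.** Each of the two families is connected, which gives parts 2 and 3. Both lie in the connected set of triples $(\eta_+,U,\delta)$ with $\eta_+>0$, $U_0<U\le1$, and $0<\delta<1$. Continuity then gives part 1. ∎
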